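\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The reverse dual Loomis-Whitney inequality]{The reverse dual Loomis-Whitney inequality via a projective substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a centered convex body $K\subseteq\R^n$, let $\tilde\Lambda(K)$ be the least number such that
$$
|K|^{n-1}\leqslant\tilde\Lambda(K)\prod_{i=1}^n|K\cap w_i^\perp|
$$
for some orthonormal basis $\{w_i\}_{i=1}^n$. Alonso-Guti\'errez and Brazitikos showed that $\tilde\Lambda(K)\leqslant(2\sqrt3L_K)^n$, and that $\tilde\Lambda(K)\geqslant(\sqrt2L_K)^n$ when $K$ is isotropic, by quoting Fradelizi's sharp estimates for sections through the barycentre. We give a short proof, with the same constants, whose only geometric input is the Brunn-Minkowski inequality. The lack of symmetry is handled by the substitution $y=x/(1-tx)$. The same computation applies to sections of any codimension.
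\end{abstract}

\maketitle

\section{Introduction and notation}

Let $n\geqslant2$ and let $K\subseteq\R^n$ be a convex body, that is, a compact convex set with interior points. We write $|\cdot|$ for volume in the appropriate dimension and $P_H$ for the orthogonal projection onto a subspace $H$. For every orthonormal basis $\{w_i\}_{i=1}^n$, the inequality of Loomis and Whitney \cite{LW} and its dual, due to Meyer \cite{M}, read
$$
|K|^{n-1}\leqslant\prod_{i=1}^n|P_{w_i^\perp}K|
\qquad\text{and}\qquad
|K|^{n-1}\geqslant\frac{n!}{n^n}\prod_{i=1}^n|K\cap w_i^\perp|.
$$

Campi, Gritzmann and Gronchi \cite{CGG} asked how far the first inequality can be reversed if the basis may depend on $K$. The order of the best constant was found by Koldobsky, Saroglou and Zvavitch \cite{KSZ}.

Feng, Huang and Li \cite{FHL} raised the same question for sections. Call $K$ centered if $\int_Kx\,dx=0$, let $\mathcal K_c^n$ be the class of centered convex bodies, and put
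$$
\tilde\Lambda(K)=\min_{\{w_i\}}\frac{|K|^{n-1}}{\prod_{i=1}^n|K\cap w_i^\perp|},
\qquad
\tilde\Lambda(n)=\sup_{K\in\mathcal K_c^n}\tilde\Lambda(K),
$$
where $\{w_i\}$ runs over the orthonormal bases. They obtained $\tilde\Lambda(K)\leqslant((n-1)!)^n$ for symmetric $K$.

This note gives a short proof of the main theorem of Alonso-Guti\'errez and Brazitikos \cite[Theorem 1.1]{AB}, which determines the growth of $\tilde\Lambda(n)$. Here $L_K$ is the isotropic constant of $K$ (see Section \ref{sec:prelim}) and $L_n$ is its largest value in dimension $n$.

\begin{thm}[Alonso-Guti\'errez and Brazitikos]\label{thm:main}
Every $K\in\mathcal K_c^n$ satisfies
$$
\tilde\Lambda(K)\leqslant\left(2\sqrt3L_K\right)^n.
$$
In addition,
$$
\left(\sqrt2L_n\right)^n\leqslant\tilde\Lambda(n)\leqslant\left(2\sqrt3L_n\right)^n.
$$
\end{thm}

\begin{rmk}
Klartag and Lehec \cite{KL} have since proved that $L_n$ is bounded, so $\tilde\Lambda(n)^{1/n}$ lies between two positive absolute constants. This is not used below.
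\end{rmk}

In \cite{AB} the theorem is deduced in a few lines from the estimates
\begin{equation}\label{eq:HF}
\frac1{2\sqrt3}\leqslant|K\cap w^\perp|\left(\int_K\langle x,w\rangle^2dx\right)^{1/2}\leqslant\frac1{\sqrt2},
\end{equation}
valid for centered $K$ of volume $1$ and unit vectors $w$. We keep that deduction. All the difficulty lies in \eqref{eq:HF}, which is quoted there, and this is the part we simplify. For symmetric bodies \eqref{eq:HF} goes back to Hensley \cite{H}; see also \cite{B,MP}. For centered bodies it is a theorem of Fradelizi \cite[Theorem 3]{F2}.

The delicate half of \eqref{eq:HF} is the left one. Let $f$ be the function giving the volumes of the sections parallel to $w^\perp$. Hensley's argument needs $f\leqslant f(0)$, which may fail without symmetry, and the substitute $f\leqslant ef(0)$ from \cite{F1} loses a factor $e^n$ in the theorem. The standard way to a sharp constant is to reduce to an extremal family and then optimize within it. For log-concave $f$ this leads to truncated exponentials, and one must still prove
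$$
3(\sinh^2u-u^2)\,e^{2(u\coth u-1)}\geqslant\sinh^4u,\qquad u>0.
$$
Our proof (Lemma \ref{lem:lower}) needs neither step. We integrate $f$ against one quadratic polynomial, and a projective substitution turns the integral into the one met in the symmetric case. We have not found this argument in the literature.

For the right half (Lemma \ref{lem:upper}) no new idea is claimed. We compare $f$ directly with Fradelizi's extremal density \cite[Theorem 8]{F2}, using the classical sign-change method of Karlin and Novikoff \cite{KN}. Melbourne, Roysdon, Tang and Tkocz \cite{MRTT} reach the same comparison by that method, through two intermediate densities.

The substitution is not tied to dimension one. Let $\mathcal S=(S_1,\dots,S_m)$ be a uniform cover of $\{1,\dots,n\}$ by non-empty subsets, with weights $p_j>0$. This means that $\sum_{j:\,i\in S_j}p_j=1$ for every $i$. Write $d_j$ for the cardinality of $S_j$, $p=\sum_jp_j$, $H_j={\rm span}\{w_i:i\in S_j\}$, and
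$$
\tilde\Lambda_{\mathcal S}(K)=\min_{\{w_i\}}\frac{|K|^{p-1}}{\prod_{j=1}^m|K\cap H_j^\perp|^{p_j}}.
$$
The bound $\tilde\Lambda_{\mathcal S}(K)\leqslant(CL_K)^n$, with $C$ unspecified, is proved in \cite[Theorem 1.2]{AB} by means of auxiliary convex bodies from \cite{MP}. As a by-product we obtain an explicit form of it. Let $B_2^d$ be the Euclidean unit ball and $\ell_d=|B_2^d|^{-1/d}(d+2)^{-1/2}$ its isotropic constant.

\begin{thm}\label{thm:covers}
For every $K\in\mathcal K_c^n$ and every uniform cover $\mathcal S$,
$$
\tilde\Lambda_{\mathcal S}(K)\leqslant\frac{L_K^n}{\prod_{j=1}^m\ell_{d_j}^{\,p_jd_j}}\leqslant\left(\sqrt{2\pi e}\,L_K\right)^n.
$$
\end{thm}

The further results of \cite{AB} (the lower bound for covers, the planar case and the restricted inequalities) are not revisited.

Section \ref{sec:prelim} collects the definitions and standard facts that we need. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, followed by that of Theorem \ref{thm:covers}.

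\section{Preliminaries}\label{sec:prelim}

Since $\sum_jp_jd_j=n$, the quantity $\tilde\Lambda_{\mathcal S}(K)$ is unchanged by dilations, as is $\tilde\Lambda(K)$. From now on, then, $K$ is centered and $|K|=1$.

The covariance matrix $M_K$ and the isotropic constant $L_K$ are given by
$$
\langle M_Kw,w\rangle=\int_K\langle x,w\rangle^2dx,\qquad L_K^{2n}=\det M_K,
$$
with $M_K$ symmetric. For any other convex body, $L_K$ is computed after a translation and a dilation. The body $K$ is isotropic if $M_K=L_K^2I$. The map $L_KM_K^{-1/2}$ has determinant $1$ and takes $K$ to an isotropic body with the same isotropic constant.

A function $f:\R^d\to[0,\infty)$ is log-concave if $f(\lambda x+(1-\lambda)y)\geqslant f(x)^\lambda f(y)^{1-\lambda}$ for all $x,y$ and $0<\lambda<1$. We call $f$ \emph{admissible} if it is log-concave, compactly supported, positive near the origin, and
$$
\int f(x)\,dx=1,\qquad\int xf(x)\,dx=0.
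$$
For every non-zero subspace $H$, the section function
$$
f_H(x)=|K\cap(x+H^\perp)|,\qquad x\in H,
$$
is admissible (a point has $0$-dimensional volume $1$). Indeed, it is log-concave by the convexity of $K$ and the Brunn-Minkowski inequality, which says that $|\lambda A+(1-\lambda)B|\geqslant|A|^\lambda|B|^{1-\lambda}$ for compact convex sets $A,B$ \cite[Section 7.1]{S}. It is positive near $0$ because the barycentre of $K$ is an interior point. Fubini's theorem gives the two integral conditions, and also
\begin{equation}\label{eq:fubini}
\int_H\langle x,w\rangle^2f_H(x)\,dx=\langle M_Kw,w\rangle,\qquad w\in H.
\end{equation}

\section{Proof of the reverse dual Loomis-Whitney inequality}\label{sec:proof}

Each half of \eqref{eq:HF} is obtained by integrating against a quadratic polynomial.

\begin{lemma}\label{lem:lower}
If $f$ is admissible on $\R$, then $f(0)^2\int x^2f(x)\,dx\geqslant\frac1{12}$.
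\end{lemma}

\begin{proof}
The concave function $\log f$ has a supporting line at $0$. Write its slope as $4t$. Since $e^{-tx}\geqslant1-tx$,
\begin{equation}\label{eq:tangent}
f(x)\leqslant f(0)e^{4tx}\leqslant\frac{f(0)}{(1-tx)^4}\qquad\text{whenever }tx<1.
\end{equation}
Put $r=\frac1{2f(0)}$ and $q(x)=r^2(1-2tx)-x^2$. On the interval $E=\{q>0\}$ we have $tx<\frac12$, so there we may substitute
$$
y=\frac{x}{1-tx},\qquad dy=\frac{dx}{(1-tx)^2}.
$$
As $1-2tx\leqslant(1-tx)^2$, for $x\in E$ we have
\begin{equation}\label{eq:q}
0<q(x)\leqslant(1-tx)^2(r^2-y^2),
\end{equation}
and in particular $|y|<r$. Using $\int f=1$ and $\int xf=0$, and then \eqref{eq:tangent} and \eqref{eq:q},
$$
r^2-\int x^2f=\int qf\leqslant\int_Eqf\leqslant f(0)\int_{-r}^r(r^2-y^2)\,dy=\frac43f(0)r^3=\frac23r^2.
$$
Hence $\int x^2f\geqslant\frac{r^2}3=\frac1{12f(0)^2}$.
\end{proof}

\begin{lemma}\label{lem:upper}
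If $f$ is admissible on $\R$, then $f(0)^2\int x^2f(x)\,dx\leqslant\frac12$.
\end{lemma}

\begin{proof}
The function $g(x)=f(0)e^{-2f(0)|x|}$ satisfies $\int g=1$, $\int xg=0$ and $\int x^2g=\frac1{2f(0)^2}$. The set $J=\{f\geqslant g\}$ contains $0$, and it is bounded because $f$ has compact support. If $x\in J$ and $0<\lambda<1$, then
$$
f(\lambda x)\geqslant f(x)^\lambda f(0)^{1-\lambda}\geqslant g(x)^\lambda g(0)^{1-\lambda}=g(\lambda x).
$$
So $J$ is an interval, with endpoints $a\leqslant b$ say, and $(x-a)(x-b)(f(x)-g(x))\leqslant0$ for all $x$. When we integrate, the constant and linear terms drop out, leaving $\int x^2f\leqslant\int x^2g$.
\end{proof}

We conclude as in \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:fubini}, the two lemmas applied to $f_H$ with $H=\R w$ give \eqref{eq:HF}. Let $\{w_i\}$ be an orthonormal basis of eigenvectors of $M_K$. The left half of \eqref{eq:HF} yields
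$$
\tilde\Lambda(K)\leqslant\prod_{i=1}^n\frac1{|K\cap w_i^\perp|}\leqslant\prod_{i=1}^n2\sqrt3\,\langle M_Kw_i,w_i\rangle^{1/2}=\left(2\sqrt3L_K\right)^n,
$$
and so $\tilde\Lambda(n)\leqslant(2\sqrt3L_n)^n$. If $K$ is isotropic, the right half of \eqref{eq:HF} says that $|K\cap w^\perp|^{-1}\geqslant\sqrt2L_K$ for every unit vector $w$. Thus $\tilde\Lambda(K)\geqslant(\sqrt2L_K)^n$, and the supremum over isotropic bodies gives $\tilde\Lambda(n)\geqslant(\sqrt2L_n)^n$.
\end{proof}

\bigskip

For uniform covers we repeat the proof of Lemma \ref{lem:lower} in $\R^d$. With $\sup f$ in place of $f(0)$, the next inequality is classical (see \cite{H}).

\begin{lemma}\label{lem:general}
If $f$ is admissible on $\R^d$ and $M_f=\int x\otimes x\,f(x)\,dx$, then
$$
f(0)\sqrt{\det M_f}\geqslant\ell_d^{\,d}.
$$
\end{lemma}

\begin{proof}
After composing $f$ with a linear map of determinant $1$, we may assume that $M_f=\sigma^2I$ with $\sigma>0$. By concavity of $\log f$ there is $t\in\R^d$ with $f(x)\leqslant f(0)e^{(d+3)\langle t,x\rangle}$ for all $x$. Define $r>0$ by $f(0)|B_2^d|r^d=1$, and put
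$$
q(x)=r^2(1-2\langle t,x\rangle)-|x|^2,\qquad u=1-\langle t,x\rangle.
$$
On $E=\{q>0\}$ we have $u>\frac12$. There the map $y=x/u$ is injective, since $x=y/(1+\langle t,y\rangle)$, and its Jacobian is
$$
\det\left(u^{-1}I+u^{-2}x\otimes t\right)=u^{-d}\left(1+u^{-1}\langle t,x\rangle\right)=u^{-d-1}.
$$
As before, $f(x)\leqslant f(0)u^{-d-3}$ and $0<q(x)\leqslant u^2(r^2-|y|^2)$ on $E$. Therefore
$$
r^2-d\sigma^2=\int qf\leqslant\int_Eqf\leqslant f(0)\int_{rB_2^d}(r^2-|y|^2)\,dy=\frac{2r^2}{d+2}.
$$
This gives $\sigma\geqslant r/\sqrt{d+2}=\ell_df(0)^{-1/d}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Let $\{w_i\}$ be an orthonormal basis with $M_Kw_i=\sigma_i^2w_i$ and $\sigma_i>0$. By \eqref{eq:fubini} and Lemma \ref{lem:general} applied to $f_{H_j}$,
$$
|K\cap H_j^\perp|\prod_{i\in S_j}\sigma_i\geqslant\ell_{d_j}^{\,d_j}.
$$
Raise this to the power $p_j$ and multiply over $j$. Each $\sigma_i$ receives total exponent $1$, and $\prod_i\sigma_i=L_K^n$. This proves the first inequality.

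Since $\sum_jp_jd_j=n$, the second follows once $\alpha_d=(\sqrt{2\pi e}\,\ell_d)^d$ is shown to be at least $1$ for all $d$. We have $\alpha_1=\sqrt{\pi e/6}>1$ and $\alpha_2=e/2>1$, while $|B_2^{d+2}|=\frac{2\pi}{d+2}|B_2^d|$ gives
\[
\frac{\alpha_{d+2}}{\alpha_d}=e\left(1+\frac2{d+2}\right)^{-\frac{d+2}2}>1.\qedhere
\]
\end{proof}

\begin{rmk}
Lemma \ref{lem:general} is sharp for every $d$, with equality for the uniform density on a centered ellipsoid. Since $\ell_1=\frac1{2\sqrt3}$, Theorem \ref{thm:covers} for the cover by singletons is the first assertion of Theorem \ref{thm:main}.
\end{rmk}

\end{document}
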